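\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\EEE}{\mathfrak E}
\newcommand{\wU}{\widetilde U}
\newcommand{\wTheta}{\widetilde\Theta}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{thmint}{Theorem}
\newtheorem{Thm}{Theorem}[section]
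\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Stability conditions on the local projective plane]
{A short proof of simple connectivity for stability conditions on the local projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer and Macr\`i showed that the distinguished component of the space of stability
conditions on the local $\P^2$ is covered by the translates of the closed geometric chamber
under spherical twists, and that it is simply connected. We give a short proof of both
statements. We lift the twists to the universal cover, show that the lifts lie in a quotient
of $\Z*\Z/3$, and conclude by ping-pong on the circle of slopes. The proof does not use the
Dr\'ezet--Le Potier theorem or the affine braid group, and no Harder--Narasimhan filtrations
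have to be constructed in tilted hearts.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Bayer and Macr\`i \cite{BM} on the
distinguished component of the stability manifold of the local $\P^2$. The approach is to
carry out the chamber decomposition directly on the universal cover.

\subsection{Motivation}
Let $X$ be the total space of $\OO_{\P^2}(-3)$, and let $\DD_0\subset \mathrm D^b(X)$ consist
of the complexes with cohomology supported on the zero section. This is a basic example of a
Calabi--Yau category of dimension three whose stability manifold $\Stab(\DD_0)$ contains both
a large volume region and regions described by quivers. In contrast to the case of K3
surfaces, the map to central charges is not a covering. The topology must therefore be read
off from the way the chambers fit together. We show that this requires very little
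information about the shape of a chamber.

\subsection{The geometric chamber and its translates}
Let $U\subset\Stab(\DD_0)$ be the set of \emph{geometric} stability conditions: those for
which the sheaves $k(x)$, $x\in\P^2$, are stable and have a common phase.

\begin{thmint}\label{thm:cover}
The set $U$ is non-empty, open and contractible. The connected component $\Stab^\dag(\DD_0)$
containing it is the union of the translates of $\overline U$ under the group generated by
the spherical twists at the sheaves $\OO_{\P^2}(n)$, $n\in\Z$.
\end{thmint}

\subsection{Topology of the component}

\begin{thmint}\label{thm:sc}
The fundamental group of $\Stab^\dag(\DD_0)$ is trivial.
\end{thmint}

These statements contain Theorems 1 and 2 of \cite{BM}, and we prove them together. Fix a
lift $\wU$ of $U$ to the universal cover. It determines a lift $t$ of the tensor product with
$\OO(1)$, and a lift $s_E$ of the twist at each exceptional bundle $E$. Three chambers meet in
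each quiver region, and going once around them gives the relation
\[
s_{F_0}s_{F_1}s_{F_2}\,t^3=1
\]
for every full exceptional collection $(F_0,F_1,F_2)$ of bundles. A mutation changes only one
member of a collection, so all $s_E$ lie in the group generated by $t$ and $u=s_\OO t$. For
$(\OO,\OO(1),\OO(2))$ the relation says $u^3=1$. The translates of the closure of $\wU$ under
this group fill the universal cover, which gives Theorem~\ref{thm:cover}. The action on slopes
shows that no translate other than $\wU$ lies over $U$, which gives Theorem~\ref{thm:sc}.

\subsection{Relation to existing work}
In \cite{BM}, the chamber $U$ is computed from the theorem of Dr\'ezet and Le Potier
\cite{DLP}. The stability conditions in $U$ and on its walls are constructed by tilting, and
the Jordan--H\"older factors of $k(x)$ are determined on each wall. Simple connectivity is then
reduced to that of the open set of algebraic stability conditions of \cite{Bri06}. This is
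proved by analysing the boundaries of the quiver regions, invoking the freeness of an affine
braid group action \cite{Bri05}, and contracting a loop for each braid relation. None of these
steps is needed below. Our two substantial inputs are Bridgeland's deformation theorem and the
Gorodentsev--Rudakov theory of mutations, both of which are also used in \cite{BM}. We assume
no result of \cite{BM}. Nor do we revisit its applications to autoequivalences and mirror
symmetry.

Several of our intermediate steps are known. Lemma~\ref{lem:heart} is Bridgeland's argument
\cite[\S10]{Bri08}, as adapted in \cite[\S3]{BM}. Lemma~\ref{lem:convex} is the estimate
\cite[Lemma 4.5]{BM}, in the planar form used by Li \cite[\S1.3]{Li} in his proof of
contractibility for $\P^2$ itself. For projective surfaces, descriptions of the geometric
chamber that do not presuppose a classification of stable sheaves appear in
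\cite{FLZ,Dell,Rek}. The regions $\Theta_\EEE$ and Lemma~\ref{lem:twist} come from
\cite{Mac,Bri05,Bri06}. Lemma~\ref{lem:sector} and Corollary~\ref{cor:walls} correspond to
\cite[Lemma 6.7 and Corollary 6.8]{BM}, with different proofs. For the McKay quiver, the three
chambers are those of \cite{CI}. For autoequivalences, as opposed to their lifts, the relation
of order three is in \cite{Asp}, and the reduction to two generators is \cite[Lemma 8.3]{BM}.

The main changes are in Sections~\ref{sec:boundary} and~\ref{sec:sc}. In
Section~\ref{sec:boundary} we find an exceptional bundle on each wall by a direct argument. It
combines the invariance of stability under a connected group (compare \cite{Pol}) with an
extension argument that plays the role of Mukai's lemma in \cite[\S12]{Bri08}. In
Section~\ref{sec:sc} we reverse the classical method for presenting a group that acts on a
simply connected space \cite{Macb}. The flows used for K3 categories in \cite{BB,FLL} are of a
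different nature, and rely on the covering property.

\subsection{Plan of the paper}
Section~\ref{sec:geom} shows that $U$ is contractible, and Section~\ref{sec:boundary} treats
its boundary. Section~\ref{sec:alg} describes the three chambers in a quiver region. Both
theorems are proved in Section~\ref{sec:sc}. Appendices~\ref{app:exc} and~\ref{app:stab}
collect the facts we use about exceptional bundles and stability conditions.

\subsection{Notation}
The ground field is $\C$. Let $\Coh_0$ be the category of coherent sheaves on $X$ with
set-theoretic support in $\P^2$. We identify sheaves on $\P^2$ with their push-forwards, and
write $\OO=\OO_{\P^2}$. The ideal of $\P^2\subset X$ is generated by global functions, which
act nilpotently on any $F\in\Coh_0$. So if $\End F=\C$, then $F$ is a sheaf on $\P^2$. The
Serre functor of $\DD_0$ is $[3]$, and for sheaves $E,F$ on $\P^2$ we have
\begin{equation}\label{eq:ext}
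\Ext^k_X(E,F)\cong\Ext^k_{\P^2}(E,F)\oplus\Ext^{3-k}_{\P^2}(F,E)^*.
\end{equation}
In particular an exceptional bundle $E$ is spherical in $\DD_0$. Its twist \cite{ST} sends $M$
to the cone $\ST_E(M)$ of $\RHom(E,M)\otimes E\to M$.

Let $\pi\colon X\to\P^2$ be the projection and $T=-\otimes\pi^*\OO(1)$. The functor $\pi_*$
identifies $K=K(\DD_0)$ with $K(\P^2)$. We write $(r,d,c)$ for the Chern character and
$\mu=d/r$ for the slope. The class $\delta=[k(x)]=(0,0,1)$ generates the subgroup $\{r=d=0\}$,
and it is fixed by $T$ and by every $\ST_E$.

As in \cite{BM}, only the components of $\Stab(\DD_0)$ of dimension three are considered. The
contractible group $G=\widetilde{\GL}{}_2^+(\R)$ acts on them, preserving $U$. For
$\sigma=(Z,\PP)$ we put $\theta=\Im Z$. We call $\sigma$ \emph{degenerate} if $Z(K)$ lies in a
real line, and \emph{normalized} if $Z(\delta)=-1$ and all $k(x)$ lie in $\PP(1)$. Each point
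of $\overline U$ is normalized by a unique element of $\C\subset G$, which depends
continuously on the point.

\section{Geometric stability conditions}\label{sec:geom}

In this section we describe $U$. We obtain all of its points by deforming a single one, which
will be supplied by a quiver.

By a \emph{slope-stable sheaf} we mean a pure two-dimensional $F\in\Coh_0$ with
$\mu(F')<\mu(F)$ for all subsheaves of rank $0<r(F')<r(F)$. Every pure two-dimensional sheaf
has a filtration whose factors are slope-stable with non-increasing slopes. A slope-stable
sheaf has only scalar endomorphisms. It is therefore a sheaf on $\P^2$, and satisfies
Bogomolov's inequality $c/r\le\mu^2/2$.

For $P=(B,q)\in\R^2$ and for $M\in\DD_0$ of non-zero rank, put
\[
Z_P=(qr-c)+i(d-Br),\qquad P_M=\Bigl(\frac{d(M)}{r(M)},\frac{c(M)}{r(M)}\Bigr).
\]
Let $V\subset\R^2$ be the set of $P$ such that $Z_P$ is the central charge of a normalized
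geometric stability condition $\sigma_P$.

\begin{Def}
A non-empty open convex set $\Omega\subset\R^2$ is \emph{admissible} if it is closed under
upward translations and contains no point $P_F$ with $F$ a slope-stable sheaf.
\end{Def}

The set $\Omega_0=\{q>B^2/2\}$ is admissible, and it meets every other admissible set.

\begin{Thm}\label{thm:U}
The set $U$ is open and homeomorphic to $V\times G$, and $V$ is the union of all admissible
sets. In particular, $U$ is non-empty and contractible.
\end{Thm}

For $B\in\R$, let $\TT_B\subset\Coh_0$ consist of the sheaves whose quotients of positive rank
all have slope $>B$. Let $\FF_B$ consist of those whose non-zero subsheaves all have positive
rank and slope $\le B$. This is a torsion pair, and $d-Br\ge0$ on its tilt
$\cA_B=\langle\FF_B[1],\TT_B\rangle$.

\begin{Lem}\label{lem:heart}
Let $\sigma\in U$ be normalized. Then $\theta=\alpha(d-Br)$ for some $\alpha>0$ and $B\in\R$,
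and $\PP((0,1])=\cA_B$. In particular $\sigma$ is determined by $Z$. Every stable object of
class $\delta$ is a shift of some $k(x)$.
\end{Lem}

\begin{proof}
Let $M$ be stable with phase in $(0,1]$, and not a skyscraper sheaf. By stability and Serre
duality, $\Hom(M,k(x)[j])=0$ unless $0\le j\le2$. So at each $x\in\P^2$ the minimal free
resolution of $M$ over $\OO_{X,x}$ has the form $L^{-2}\to L^{-1}\to L^0$. The first map is
injective, because its kernel is both torsion and torsion-free. Its cokernel thus has
projective dimension at most one, so $\HH^{-1}(M)$ has no non-zero subsheaf of dimension
$\le1$.

If $M$ has phase $1$, then also $L^0=0$, so $\HH^0(M)=0$ and $r(M)<0$. This proves the last
claim. It also shows that every sheaf in $\PP(1)$ has finite support.

Taking extensions, we find $\PP((0,1])\subset\langle\Coh_0[1],\Coh_0\rangle$. Hence
$\PP((0,1])$ is the tilt at the torsion pair $\TT=\Coh_0\cap\PP((0,1])$,
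$\FF=\Coh_0\cap\PP((-1,0])$; see \cite[Lemma 1.1.2]{Pol}. The non-zero sheaves in $\FF$ are
pure of dimension two, so $\OO_\ell\in\TT$ for a line $\ell$. We have $\theta>0$ on every
sheaf in $\TT$ with infinite support, and $\theta\le0$ on $\FF$. Thus
$\alpha=\theta(\OO_\ell)>0$, and $\theta$ has the stated form. Since $\TT$ is closed under
quotients and $\FF$ under subsheaves, $\TT\subset\TT_B$ and $\FF\subset\FF_B$. Both are torsion
pairs, so they agree.
\end{proof}

\begin{Cor}\label{cor:open}
The group $\SL_3(\C)$ fixes every point of $\overline U$. The sets $U$ and $V$ are open, and
$(P,g)\mapsto\sigma_P\cdot g$ is a homeomorphism $V\times G\to U$.
\end{Cor}

\begin{proof}
The group $\SL_3(\C)$ acts on $X$, acts trivially on $K$, and preserves each $\cA_B$. So it
fixes $U$ pointwise, and hence every component that meets $U$
(Remark~\ref{rem:fixed}). It is transitive on $\P^2$. Inside such a component, $U$ is therefore
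the locus where one given $k(x)$ is stable, and this is open by Lemma~\ref{lem:local}(a).

By Lemma~\ref{lem:heart}, each $G$-orbit in $U$ is free and contains exactly one $\sigma_P$:
normalize, rescale $\theta$, and add a multiple of $\theta$ to $\Re Z$. The remaining claims
follow because $\sigma\mapsto Z$ is a local homeomorphism.
\end{proof}

\begin{Lem}\label{lem:convex}
Let $\Omega$ be admissible and $P\in V\cap\Omega$. If $M$ is $\sigma_P$-stable and $r(M)\neq0$,
then $P_M\notin\Omega$.
\end{Lem}

\begin{proof}
Stability is an open condition, so we may assume that $P=(B,q)$ with $B$ irrational. We may
also assume $M\in\cA_B$. The phase of an object $N\in\cA_B$ of non-zero rank is an increasing
function of the gradient of the line through $P$ and $P_N$. We will find a slope-stable $F$
with $P_F$ on or above the segment $[P,P_M]$. Since $P_F\notin\Omega$, this proves the lemma.

Suppose $r(M)>0$, so that $r(\HH^0M)\ge r(M)$. Let $F$ be the last slope-stable factor of the
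maximal pure two-dimensional quotient of $\HH^0M$. It is a quotient of $M$ in $\cA_B$, and
\[
r(M)(\mu(M)-B)=\theta(M)\ge\theta(\HH^0M)\ge r(\HH^0M)(\mu(F)-B)>0 .
\]
Thus $B<\mu(F)\le\mu(M)$. The phase of $F$ is at least that of $M$, so $P_F$ lies as required.

Suppose $r(M)<0$, so that $r(\HH^{-1}M)\ge|r(M)|$. Let $F$ be the first slope-stable factor of
$\HH^{-1}M$. Then $F[1]$ is a subobject of $M$ in $\cA_B$, and
\[
|r(M)|(B-\mu(M))=\theta(M)\ge-\theta(\HH^{-1}M)\ge r(\HH^{-1}M)(B-\mu(F))>0 .
\]
Thus $\mu(M)\le\mu(F)<B$. The phase of $F[1]$ is at most that of $M$, and again $P_F$ lies as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Let $(B,q)\in V$, and choose an open square in $V$ with this centre and side $2\epsilon$. If
$F$ is slope-stable and $Q=(\mu(F),q')\in V$, then $F[1]$ lies in the heart of $\sigma_Q$. So
$Z_Q(F)>0$, which means that $P_F$ is below $Q$. Hence
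$(B-\epsilon,B+\epsilon)\times(q-\epsilon,\infty)$ is admissible. This shows that $V$ is
covered by admissible sets.

Next we show that an admissible $\Omega$ which meets $V$ is contained in $V$. Otherwise there
is a segment $[P_0,P]\subset\Omega$ with $[P_0,P)\subset V$ and $P\notin V$. Let $\epsilon>0$ be
its distance from the complement of $\Omega$. For $Q\in[P_0,P)$ and a $\sigma_Q$-stable $M$ of
non-zero rank, Lemma~\ref{lem:convex} gives
$|Z_Q(M)|=|r(M)|\cdot|P_M-Q|\ge\epsilon|r(M)|$. Therefore
\[
\|Z_{Q'}-Z_Q\|_{\sigma_Q}\le|Q'-Q|/\epsilon\qquad\text{for all }Q'\in\R^2 .
\]
By Theorem~\ref{thm:deform}, applied at a point $Q$ close to $P$, the path $Q\mapsto\sigma_Q$
extends continuously to $P$.

The endpoint is normalized but not geometric, so some $k(x)$ is strictly semistable there. Each
of its Jordan--H\"older factors $A$ has $Z_P(A)\in(-1,0)$. If $r(A)=0$, then $d(A)=0$ and
$Z_P(A)\in\Z$, which is impossible. The ranks add up to zero, so some $A$ has positive rank. Then
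$Z_P(A)<0$ says that $P_A$ is vertically above $P$, so $P_A\in\Omega$. But $A$ is
$\sigma_Q$-stable for $Q$ near $P$, contradicting Lemma~\ref{lem:convex}.

We have $V\ne\emptyset$ by Lemma~\ref{lem:sector}, whose proof does not use the present
theorem. So $V$ contains one admissible set, hence $\Omega_0$, hence all of them. Finally, the
vertical homotopy from $(B,q)$ to $(B,\max\{q,B^2/2+1\})$ moves $V$ within itself into the
convex set $\Omega_0$. So $V$ is contractible.
\end{proof}

\begin{Rem}
Equivalently, $V$ is the complement of the closure of the union of the downward rays from the
points $P_F$. The theorem of \cite{DLP} lists these points, and turns this into the
inequalities of \cite[Theorem 2.5]{BM}. We will not need them.
\end{Rem}

\section{Boundary of the geometric chamber}\label{sec:boundary}

The aim of this section is to attach an exceptional bundle to each non-degenerate point of
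$\partial U$. A duality halves the work. The functor $\D=R\HH om(-,\OO_X)[3]$ fixes each
$k(x)$, and sends a bundle $E$ on $\P^2$ to $E^\vee(-3)[2]$. It defines a continuous involution
$\sigma\mapsto\sigma^\vee$ of $\Stab(\DD_0)$ by
\[
Z^\vee=\overline{Z\circ\D},\qquad\PP^\vee(\phi)=\D\,\PP(2-\phi).
\]
This involution preserves $U$ and normalization. It replaces the number $B$ of
Lemma~\ref{lem:heart} by $-3-B$.

\begin{Thm}\label{thm:boundary}
Let $\sigma\in\partial U$ be normalized and non-degenerate. Then some exceptional bundle is
stable of phase $1$ for $\sigma$ or for $\sigma^\vee$.
\end{Thm}

\begin{proof}
Choose normalized $\sigma_n\in U$ converging to $\sigma$, and write
$\theta_n=\alpha_n(d-B_nr)$. The limit $\theta$ is non-zero. Either it is a multiple of $r$, or
$\theta=\alpha(d-Br)$ with $\alpha>0$ and $B=\lim B_n$. In the second case we may assume
$B_n\le B$, after passing to a subsequence and dualizing if necessary.

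Since $\sigma\notin U$, some $k(x)$ has a proper stable subobject $A$ in $\PP(1)$. We show that
$A$ is an exceptional bundle.

\emph{Step 1: $A$ is a sheaf on $\P^2$.}
For large $n$ the object $A$ is $\sigma_n$-stable, with phase close to $1$. This phase is less
than $1$, because $A$ maps non-trivially to $k(x)$. So $A\in\cA_{B_n}$ and
$\theta_n(A)>0=\theta(A)$. In the second case it follows that $B_n<B$. Thus in both cases
$\theta$ is non-zero on every non-zero sheaf in $\FF_{B_n}$. On the other hand,
\[
0\le-\theta_n(\HH^{-1}A)\le\theta_n(A)\longrightarrow0,
\]
so $\theta(\HH^{-1}A)=0$. Hence $A$ is a sheaf. It is a sheaf on $\P^2$ because $\End A=\C$, and
its support is infinite because $\theta_n(A)>0$.

\emph{Step 2: $A$ is a slope-semistable vector bundle.}
By Corollary~\ref{cor:open}, all $\SL_3(\C)$-translates of $A$ are $\sigma$-stable of phase $1$.
A translate whose support contains $x$ maps non-trivially to $k(x)$, so it is one of the
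finitely many Jordan--H\"older factors of $k(x)$. The supports of these translates cover $\P^2$,
since the action is doubly transitive. Hence $A$ has support $\P^2$, and so it has only finitely
many translates altogether. The locus where $A$ is not locally free is then a proper closed
subset with finitely many translates, so it is empty.

As $r(A)>0$ and $\theta(A)=0$, we are in the second case and $\mu(A)=B$. Since $A\in\TT_{B_n}$
for all large $n$, it is slope-semistable. In particular
$\Ext^2_{\P^2}(A,A)=\Hom(A,A(-3))^*=0$.

\emph{Step 3: $A$ is rigid.}
Consider the bundles $M$ on $\P^2$ that are iterated extensions of copies of $A$ and admit a
monomorphism $f\colon M\to k(x)$ in $\PP(1)$. The bundle $A$ is one of them. Since $k(x)$ has
finite length in $\PP(1)$, we can choose $M$ of maximal rank.

Suppose $\Ext^1_{\P^2}(A,A)\neq0$. By the vanishing of $\Ext^2_{\P^2}(A,A)$, the group
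$\Ext^1_{\P^2}(A,M)$ surjects onto it. So there is a non-split extension
\[
0\to M\to M'\to A\to0
\]
on $\P^2$. As $A$ is locally free, $f$ extends to $f'\colon M'\to k(x)$. The kernel of $f'$ in
$\PP(1)$ meets $M$ trivially, so it embeds in the simple object $A$. If it were non-zero, it
would split the extension. Hence $f'$ is a monomorphism, contradicting the choice of $M$.
\end{proof}

\section{Algebraic stability conditions}\label{sec:alg}

We now show that each quiver region is divided among three translates of $U$, and that these
regions contain all non-degenerate points of $\partial U$.

Let $\EEE=(E_0,E_1,E_2)$ be a \emph{triad}, that is, a full exceptional collection of bundles on
$\P^2$. With $R$ denoting right mutation, there are two further triads
\[
\rho\EEE=(E_2,\,R_{E_2}E_0,\,R_{E_2}E_1),\qquad
\EEE^*=(E_2,\,R_{E_2}E_1,\,E_0(3));
\]
see Appendix~\ref{app:exc}. Put
\[
S_0=E_0[2],\qquad S_1=E_1[1],\qquad S_2=E_2,
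\]
with indices read modulo $3$. We write $S_j(\EEE)$ when the triad varies. These objects generate
$\DD_0$. By \eqref{eq:ext} and Theorem~\ref{thm:GR}(a), the only morphisms of degree $\le0$ among
them are the scalar endomorphisms. So their extension closure $\cA_\EEE$ is the heart of a
bounded t-structure. It has finite length, and its simple objects are the $S_j$
\cite[\S4]{Bri05}.

\begin{Lem}\label{lem:point}
Each $k(x)$ lies in $\cA_\EEE$, and $\delta=\sum n_j[S_j]$ with $n_j>0$ and $n_2=r(E_2)$.
\end{Lem}

\begin{proof}
In $\mathrm D^b(\P^2)$, the sheaf $k(x)$ is an iterated extension of three objects
$W_j\otimes S_j$, where the $W_j$ are graded vector spaces. Write $\EEE^*=(F_0,F_1,F_2)$. Then
$\RHom_{\P^2}(F_{2-j},S_l)$ is $\C$ for $j=l$ and zero otherwise. This is clear for $F_0$. For
$F_1$ it follows from the triad $(E_0,E_2,F_1)$ and the sequence defining $F_1$, and for $F_2$
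from Serre duality. Hence $W_j=\RHom_{\P^2}(F_{2-j},k(x))$, which sits in degree zero and has
dimension $r(F_{2-j})$.
\end{proof}

Let $\Theta_\EEE$ be the open, $G$-invariant set of stability conditions for which the $S_j$ are
stable with phases in some interval $(\psi,\psi+1)$. For such a stability condition,
$\PP((\psi,\psi+1])$ contains $\cA_\EEE$ and so equals it. Conversely, since $\cA_\EEE$ has
finite length, any such phases $\phi_j$ and any masses $m_j>0$ define a stability condition. Thus
$\Theta_\EEE$ is homeomorphic to the convex set $\{m_j>0,\ |\phi_j-\phi_l|<1\}\subset\R^6$.

Every $G$-orbit in $\Theta_\EEE$ meets the subset $\Theta^0_\EEE$ where $Z(\delta)=-1$ and all
$\phi_j$ lie in $(\frac12,\frac32)$. The numbers $z_j=Z(S_j)$ identify $\Theta^0_\EEE$ with the
convex set
\[
\Bigl\{z\in\C^3:\ \Re z_j<0,\ \sum n_jz_j=-1\Bigr\}.
\]
It contains three non-empty convex \emph{sectors}
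\[
\Sigma_j(\EEE)=\{\sigma\in\Theta^0_\EEE:\ \theta(S_j)>0>\theta(S_{j+1})\},\qquad j\in\Z/3 .
\]
Their union is dense in $\Theta^0_\EEE$, because $\sum n_j\theta(S_j)=0$.

\begin{Lem}\label{lem:sector}
We have $U\cap\Theta^0_\EEE=\Sigma_2(\EEE)$. Hence $U\cap\Theta_\EEE=\Sigma_2(\EEE)\cdot G$ is
non-empty and connected.
\end{Lem}

\begin{proof}
There are non-zero maps $S_2\to k(x)$ and $k(x)\to S_0$. So if $k(x)$ is stable, then
$\theta(S_2)>0>\theta(S_0)$.

Conversely, these inequalities say that $\theta$ is a positive multiple of $d-Br$ for some $B$
in the interval $I=(\mu(E_0),\mu(E_2))$. Let $0\to C\to k(x)\to Q\to0$ be exact in $\cA_\EEE$,
with $C$ and $Q$ non-zero. We must show $\theta(C)>0$.

For every $B\in I$ we have $E_2\in\TT_B$ and $E_0\in\FF_B$. By induction on length, each
$M\in\cA_\EEE$ has cohomology in degrees $-2,-1,0$, with $\HH^0M\in\TT_B$ and
$\HH^{-2}M\in\FF_B$. The long exact sequence gives $\HH^{-2}C=0$ and
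$\HH^{-1}C\cong\HH^{-2}Q$. So $C\in\cA_B$, and the affine function $B\mapsto d(C)-Br(C)$ is
non-negative on the open interval $I$. It is not identically zero, since $-1<\Re Z(C)<0$ rules
out $[C]\in\Z\delta$. Hence it is positive on $I$.
\end{proof}

\begin{Lem}\label{lem:twist}
We have $\ST_{E_2}(S_j(\rho\EEE))\cong S_{j-1}(\EEE)$. Consequently $\ST_{E_2}$ maps
$\Theta_{\rho\EEE}$ onto $\Theta_\EEE$, and $\Sigma_j(\rho\EEE)$ onto $\Sigma_{j-1}(\EEE)$.
\end{Lem}

\begin{proof}
For $j=0$ this is $\ST_{E_2}(E_2[2])\cong E_2$. For $l=0,1$, formula \eqref{eq:ext} gives
$\RHom_X(E_l,E_2)=\Hom(E_l,E_2)$. So $\ST_{E_2}^{-1}(E_l)[1]$ is the cone of
$E_l\to\Hom(E_l,E_2)^*\otimes E_2$, which is $R_{E_2}E_l$.
\end{proof}

\begin{Prop}\label{prop:wall}
Let $\sigma\in\overline U$ be normalized and non-degenerate, and let $E$ be an exceptional bundle
that is $\sigma$-stable of phase $1$. Then $\sigma\in\Theta_\EEE$ for every triad $\EEE$ with
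last member $E$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:heart} and continuity, $\theta$ is a positive multiple of $d-\mu(E)r$. So
$\theta(S_0)<0=\theta(S_2)$, and hence $\theta(S_1)>0$. Since $E$ is simple in $\PP(1)$, the
evaluation map $E^{\oplus n_2}=\Hom(E,k(x))\otimes E\to k(x)$ is a monomorphism in $\PP(1)$. Its
cokernel is non-zero, so $n_0Z(S_0)+n_1Z(S_1)<0$.

Act by the shear $Z\mapsto Z+\lambda\theta$, with $\lambda\in\R$ chosen to make
$\Re Z(S_0)=\Re Z(S_1)$. This affects neither the hypotheses nor the conclusion. Now
$\Re Z(S_j)<0$ for all $j$, so $Z$ is the central charge of some $\tau\in\Theta^0_\EEE$.

Let $\sigma_n\in U$ be normalized and converge to $\sigma$. For large $n$, the central charge of
$\sigma_n$ is that of some $\tau_n\in\Theta^0_\EEE$, and $\tau_n\to\tau$. We have
$\theta_n(S_0)<0$ by continuity. We also have $\theta_n(S_2)>0$, because $E$ is $\sigma_n$-stable
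of phase close to $1$ and maps non-trivially to $k(x)$. By Lemma~\ref{lem:sector}, $\tau_n$ is
geometric and normalized. So $\tau_n=\sigma_n$ by Lemma~\ref{lem:heart}, and in the limit
$\tau=\sigma$.
\end{proof}

\begin{Cor}\label{cor:walls}
Every non-degenerate point of $\partial U$ lies in some $\Theta_\EEE$.
\end{Cor}

\begin{proof}
Every exceptional bundle is the last member of a triad (Corollary~\ref{cor:triads}). The functor
$\D$ sends $S_j(\EEE)$ to $S_{2-j}(\EEE')$, where
$\EEE'=(E_2^\vee(-3),E_1^\vee(-3),E_0^\vee(-3))$, so duality permutes the regions $\Theta_\EEE$.
Now combine Theorem~\ref{thm:boundary} and Proposition~\ref{prop:wall}.
\end{proof}

\section{Simply-connectedness}\label{sec:sc}

We are ready to prove Theorems~\ref{thm:cover} and~\ref{thm:sc}. Let
$p\colon Y\to\Stab^\dag(\DD_0)$ be the universal cover. As $U$ is contractible, we can fix a
sheet $\wU$ over it. Each $\Theta_\EEE$ is contractible, and $U\cap\Theta_\EEE$ is non-empty and
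connected. So exactly one sheet $\wTheta_\EEE$ over $\Theta_\EEE$ meets $\wU$, and
\begin{equation}\label{eq:sheets}
\text{$\wU$ and $\wTheta_\EEE$ coincide over $U\cap\Theta_\EEE$.}
\end{equation}

Let $t$ be the lift of $T$ that preserves $\wU$. Then $t\,\wTheta_\EEE=\wTheta_{\EEE(1)}$. By
Lemma~\ref{lem:twist}, $\ST_{E_2}$ preserves $\Stab^\dag(\DD_0)$ and has a unique lift $s_\EEE$
with
\[
s_\EEE\,\wTheta_{\rho\EEE}=\wTheta_\EEE .
\]

\begin{Lem}\label{lem:relations}
The lift $s_\EEE$ depends only on the last member $E$ of $\EEE$. Writing $s_E$ for it, we have
$ts_Et^{-1}=s_{E(1)}$, and
\begin{equation}\label{eq:relation}
s_{F_0}s_{F_1}s_{F_2}\,t^3=1\qquad\text{for every triad }(F_0,F_1,F_2).
\end{equation}
\end{Lem}

\begin{proof}
Let $\EEE$ and $\EEE'$ both end in $E$. Choose $\sigma\in\Theta^0_\EEE$ with
$\theta(S_1)>0=\theta(S_2)$. It lies in the closures of $\Sigma_2(\EEE)$ and $\Sigma_1(\EEE)$. By
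Lemmas~\ref{lem:sector} and~\ref{lem:twist}, both $\sigma$ and $\tau=\ST_E^{-1}(\sigma)$ lie in
$\overline U$. Proposition~\ref{prop:wall} gives $\sigma\in\Theta_\EEE\cap\Theta_{\EEE'}$, and so
$\tau\in\Theta_{\rho\EEE}\cap\Theta_{\rho\EEE'}$.

The lifts of $\sigma$ to $\wTheta_\EEE$ and to $\wTheta_{\EEE'}$ are the same point
$\tilde\sigma$. Indeed, by \eqref{eq:sheets} each is the limit of the lifts to $\wU$ of a sequence
in $U$ converging to $\sigma$. Likewise the lifts of $\tau$ to $\wTheta_{\rho\EEE}$ and to
$\wTheta_{\rho\EEE'}$ are the same point $\tilde\tau$. Now $s_\EEE$ and $s_{\EEE'}$ are lifts of
$\ST_E$ that send $\tilde\tau$ to $\tilde\sigma$, so they are equal.

The map $ts_\EEE t^{-1}$ lifts $T\ST_ET^{-1}=\ST_{E(1)}$ and sends $\wTheta_{\rho\EEE(1)}$ to
$\wTheta_{\EEE(1)}$. So it equals $s_{E(1)}$.

For \eqref{eq:relation}, use Corollary~\ref{cor:triads} to write $(F_0,F_1,F_2)=\EEE^*$. The
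left-hand side is then $g=s_\EEE s_{\rho\EEE}s_{\rho^2\EEE}t^3$. Since $\rho^3\EEE=\EEE(3)$, it
preserves $\wTheta_\EEE$. By Lemma~\ref{lem:twist}, it lifts an autoequivalence that fixes each
$S_j(\EEE)$. This autoequivalence acts trivially on $K$ and on $\Theta_\EEE$, hence on
$\Stab^\dag(\DD_0)$ by Remark~\ref{rem:fixed}. So $g$ is a deck transformation preserving a sheet,
and $g=1$.
\end{proof}

Let $\Gamma$ be the group of homeomorphisms of $Y$ generated by $t$ and $u=s_\OO t$.

\begin{Cor}\label{cor:group}
We have $u^3=1$, and $s_E\in\Gamma$ for every exceptional bundle $E$.
\end{Cor}

\begin{proof}
We have $s_{\OO(n)}=t^ns_\OO t^{-n}\in\Gamma$, and $u^3=s_\OO s_{\OO(1)}s_{\OO(2)}t^3=1$. By
\eqref{eq:relation}, if $s_E\in\Gamma$ for two members of a triad, then the same holds for the
third. A mutation keeps two members of a triad, so Theorem~\ref{thm:GR}(c) completes the proof.
\end{proof}

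\begin{Prop}\label{prop:tiling}
The $\Gamma$-translates of the closure $\cl(\wU)$ cover $Y$.
\end{Prop}

\begin{proof}
Let $Y'$ be their union. We first check that $Y'$ is closed. Any point of $Y$ lies in a sheet
$\widetilde N$ over a set $N$ as in Lemma~\ref{lem:local}(b). Let
$C_1,\dots,C_m\subset\widetilde N$ be the lifts of the pieces of $N$. Suppose $C_i$ meets $g\wU$,
where $g\in\Gamma$ lifts a word $\Phi$ in $T$ and $\ST_\OO$. The objects $\Phi(k(x))$ have class
$\delta$, so they are stable on all of $p(C_i)$. Their phases are continuous and differ by
integers, so they remain equal. Hence $p(C_i)\subset\Phi(U)$ and $C_i\subset g\wU$. It follows
that $Y'\cap\widetilde N$ is the union of the closures in $\widetilde N$ of some of the $C_i$. So
$Y'$ is closed.

By \eqref{eq:sheets} and Lemmas~\ref{lem:sector} and~\ref{lem:twist}, the parts of $\wTheta_\EEE$
over $\Sigma_2(\EEE)\cdot G$, $\Sigma_1(\EEE)\cdot G$ and $\Sigma_0(\EEE)\cdot G$ lie in
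\[
\wU,\qquad s_\EEE\wU,\qquad s_\EEE s_{\rho\EEE}\wU
\]
respectively. Together these parts are dense in $\wTheta_\EEE$, so $\wTheta_\EEE\subset Y'$ by
Corollary~\ref{cor:group}.

Let $Y^\circ\subset Y$ be the preimage of the non-degenerate locus. By Corollary~\ref{cor:walls},
a point of $Y^\circ\cap\cl(\wU)$ lies either in $\wU$ or in a sheet over some $\Theta_\EEE$. Such
a sheet meets $\wU$, so it is $\wTheta_\EEE$. In both cases the point is interior to $Y'$. By
$\Gamma$-invariance, $Y'\cap Y^\circ$ is open as well as closed in $Y^\circ$.

The real $2\times3$ matrices of rank one form a submanifold of codimension two. Hence $Y^\circ$ is
connected and dense in $Y$, and so $Y'=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The first sentence is part of Theorem~\ref{thm:U}. By Proposition~\ref{prop:tiling}, the component
is the union of the sets $\Phi(\overline U)$, with $\Phi$ in the group generated by $T$ and
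$\ST_\OO$. Using $T\ST_{\OO(n)}=\ST_{\OO(n+1)}T$, move all powers of $T$ in $\Phi$ to the right.
They can then be dropped, since $T(U)=U$.
\end{proof}

\begin{Lem}\label{lem:pingpong}
If $g\in\Gamma$ is not a power of $t$, then $p(g\wU)\cap U=\emptyset$.
\end{Lem}

\begin{proof}
Since $u^3=1$, we can write
\[
g=t^{a_k}u^{\pm1}t^{a_{k-1}}\cdots t^{a_1}u^{\pm1}t^{a_0},
\qquad k\ge1,\quad a_1,\dots,a_{k-1}\neq0 .
\]
Let $\Phi$ be the same word in $T$ and $\Psi=\ST_\OO T$, so that $p(g\wU)=\Phi(U)$. These functors
act on the circle of slopes $\P(K_\R/\R\delta)=\R\cup\{\infty\}$, where $T$ acts by
$\mu\mapsto\mu+1$.

For $\EEE=(\OO(-1),\Omega_{\P^2}(1),\OO)$, the Euler sequence and its dual give
$\rho\EEE=\EEE(1)$. By Lemma~\ref{lem:twist}, $\Psi$ permutes the $S_j(\EEE)$ cyclically. So it
cyclically permutes their slopes $-1,-\frac12,0$, and hence the three arcs between them. Let $J$
be the open arc containing $\infty$, that is, the complement of $[-1,0]$. Then
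\[
\Psi^{\pm1}(J)\subset(-1,0),\qquad T^a\bigl((-1,0)\bigr)\subset J\quad\text{for }a\neq0 .
\]
It follows that $\Phi(\infty)\in(a_k-1,a_k)$. In other words, for a line $\ell$ the object
$\Phi(\OO_\ell)$ has non-zero rank, so its support is all of $\P^2$.

Suppose $\sigma\in U\cap\Phi(U)$, and take $x\notin\ell$. The object $\Phi(k(x))$ is
$\sigma$-stable of class $\delta$, so by Lemma~\ref{lem:heart} it is a shift of some $k(y)$. As
$\RHom(\OO_\ell,k(x))=0$, we get $\RHom(\Phi(\OO_\ell),k(y))=0$. So $y$ is not in the support of
$\Phi(\OO_\ell)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $\wU'$ be any sheet over $U$. It is open, so by Proposition~\ref{prop:tiling} it meets $g\wU$
for some $g\in\Gamma$. By Lemma~\ref{lem:pingpong}, $g$ is a power of $t$, so $g\wU=\wU$. Hence
$\wU'=\wU$, and the universal cover has only one sheet.
\end{proof}

\appendix

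\section{Exceptional bundles after Gorodentsev and Rudakov}\label{app:exc}

All $\Ext$ groups in this appendix are taken on $\P^2$. A bundle $E$ is \emph{exceptional} if
$\RHom(E,E)=\C$. A \emph{triad} is a triple $(E_0,E_1,E_2)$ of exceptional bundles that generates
$\mathrm D^b(\P^2)$ and satisfies $\RHom(E_l,E_j)=0$ for $l>j$.

\begin{Thm}[\cite{GR}; see also \cite{Bon}]\label{thm:GR}\leavevmode
\begin{enumerate}
\item Exceptional bundles are slope-stable. In a triad, $\mu(E_0)<\mu(E_1)<\mu(E_2)$, and
$\Ext^k(E_j,E_l)=0$ for all $j,l$ and all $k>0$.
\item If $E$ precedes $F$ in a triad, then the natural map $E\to\Hom(E,F)^*\otimes F$ is
injective, and its cokernel $R_FE$ is an exceptional bundle. The two \emph{mutations}, which send
$(E_0,E_1,E_2)$ to $(E_1,R_{E_1}E_0,E_2)$ and to $(E_0,E_2,R_{E_2}E_1)$, are bijections of the set
of triads. Moreover $R_{E_2}R_{E_1}E_0\cong E_0(3)$.
\item Every exceptional bundle belongs to a triad obtained from $(\OO,\OO(1),\OO(2))$ by mutations
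and their inverses.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:triads}
The maps $\EEE\mapsto\rho\EEE$ and $\EEE\mapsto\EEE^*$ are bijections of the set of triads. The
members of $\EEE^*$ are the last members of $\EEE$, $\rho\EEE$ and $\rho^2\EEE$, and
$\rho^3\EEE=\EEE(3)$. Every exceptional bundle is the last member of a triad.
\end{Cor}

\begin{proof}
Three successive mutations take $\EEE$ to $(E_0,E_2,R_{E_2}E_1)$, then to $\rho\EEE$, and then to
the triad of last members of $\EEE,\rho\EEE,\rho^2\EEE$. The third of these members is $E_0(3)$, by
(b) applied to $(E_0,E_2,R_{E_2}E_1)$. So the resulting triad is $\EEE^*$.

It follows that $\rho^3\EEE$ begins with $E_0(3)$. The same computation for $\rho\EEE$ shows that
it ends with $E_2(3)$. Two members of a triad determine the third, which generates the
intersection of their orthogonals. So $\rho^3\EEE=\EEE(3)$. The last claim follows from (c), since
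inverse mutations move any chosen member of a triad to the right.
\end{proof}

\section{Deformations of stability conditions}\label{app:stab}

We use locally finite stability conditions $\sigma=(Z,\PP)$ in the sense of \cite{Bri07}. Such a
$\sigma$ lies in a component of dimension three exactly when
\[
\|W\|_\sigma=\sup\bigl\{|W(M)|/|Z(M)|:\ M\text{ is $\sigma$-stable}\bigr\}
\]
is finite for all $W\in\Hom(K,\C)$ \cite[\S\S6--7]{Bri07}. The \emph{mass} of an object is the sum
of $|Z|$ over its Harder--Narasimhan factors. Taking $W=r,d,c$ shows that objects of bounded mass
have only finitely many classes.

\begin{Thm}[{\cite[Theorems 1.2 and 7.1]{Bri07}, \cite[Lemma 4.5]{Bri08}}]\label{thm:deform}
The space $\Stab(\DD_0)$ is Hausdorff, and $\sigma\mapsto Z$ is a local homeomorphism to
$\Hom(K,\C)$. This map has a continuous section through $\sigma$ over the ball
$\{W:\|W-Z\|_\sigma<\sin(\pi/8)\}$.
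\end{Thm}

\begin{Rem}\label{rem:fixed}
Suppose an autoequivalence acts trivially on $K$. By the first sentence of the theorem, its fixed
locus is open and closed. So if it fixes one point of a component, it fixes all of them.
\end{Rem}

The following facts are standard; compare \cite[\S9]{Bri08}. We include the proofs.

\begin{Lem}\label{lem:local}\leavevmode
\begin{enumerate}
\item The locus where a given object is semistable is closed, and its phase is continuous there.
The locus where it is stable is open.
\item Every $\sigma$ has a contractible open neighbourhood $N$ containing finitely many connected
open \emph{pieces}, with union dense in $N$, on each of which the set of stable objects of class
$\delta$ is constant.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The largest and smallest phases of an object are continuous in $\sigma$, uniformly in the
object \cite[Proposition 8.1]{Bri07}. This gives the first sentence. Suppose $M\in\PP(\phi)$ is
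stable for $\sigma$, but not for a sequence $\sigma_n\to\sigma$. Harder--Narasimhan or
Jordan--H\"older filtrations for $\sigma_n$ give triangles $M'_n\to M\to M''_n$, with non-zero
$M'_n,M''_n\in\PP((\phi-\epsilon_n,\phi+\epsilon_n))$ and $\epsilon_n\to0$. These objects have
bounded $\sigma$-mass, so their Harder--Narasimhan factors for $\sigma$ have finitely many classes.
Hence they lie in $\PP(\phi)$ for large $n$, contradicting the stability of $M$.

(b) For $\tau$ near $\sigma$, the Jordan--H\"older factors of any $\tau$-semistable object of class
$\delta$ lie in a common $\PP((\phi-\frac14,\phi+\frac14))$. So they have $\sigma$-mass at most
$\sqrt2\,|Z(\delta)|$. If $Z(\delta)=0$, there are no such objects, and we are done. Otherwise
their classes lie in a finite set $I$.

Write $W$ for the central charge of $\tau$, and take $N$ convex in the coordinates $W(\delta)$ and
$W/W(\delta)$. The hyperplanes $\Im\bigl(W(v)/W(\delta)\bigr)=0$, for $v\in I\setminus\Z\delta$,
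cut $N$ into finitely many open convex pieces. On each piece, every semistable object of class
$\delta$ is stable. By (a), the locus where a given object of class $\delta$ is stable is then open
and closed in the piece.
\end{proof}

\end{document}
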